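# The log product formula for fibre products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the product formula for logarithmic Gromov–Witten classes from products $V\times W$ to fibre products $V\times_BW$, in every genus and over every log smooth base $B$. The only hypothesis is that the two maps to $B$ are log transverse. In positive genus, this is necessary for the fibre product of moduli stacks to have its natural virtual class. We also prove an identity of derived structure sheaves that needs neither smoothness nor transversality.

## 1. Introduction

We work over $\mathbb C$. Log structures are fine and saturated (fs), Chow groups have rational coefficients, and $T_X$ is the log tangent bundle. Fix $(g,n)\neq(1,0)$. Write $\mathsf M(X)$ for the stack of $n$-pointed genus $g$ stable log maps to $X$, with all curve classes and contact orders.

### 1.1 Previous results

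Let $V,W$ be log smooth, let $2g-2+n>0$, and consider
$$h:\mathsf M(V\times W)\to \mathsf M(V)\times^{\rm fs}_{\overline M_{g,n}}\mathsf M(W).$$
Herr [H] proved
$$h_*[\mathsf M(V\times W)]^{\rm vir}=\Delta^!\big([\mathsf M(V)]^{\rm vir}\times[\mathsf M(W)]^{\rm vir}\big),$$
where $\Delta^!$ is a log Gysin map for the diagonal of $\overline M_{g,n}$. This extends work of Behrend [B] and Lee–Qu [LQ]. Ranganathan [R] proved a version with ordinary Gysin maps on a modification of $\overline M_{g,n}$. Chou–Herr–Lee [CHL] proved the formula in $K$-theory.

Over a base other than a point, the results I know concern special geometries:

- zero loci of sections of vector bundles [KKP, Ke];
- pairs $(X,D+E)$ in genus zero with $X$ convex [NR];
- double ramification cycles and split toric bundles [HPS, A+, J].

For a general base $B$, the stack $\overline M_{g,n}$ is replaced by $\mathsf M(B)$. This is usually obstructed, so its diagonal has no Gysin map, even a logarithmic one.

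### 1.2 New results

Let $a:V\to B$ and $b:W\to B$ be morphisms of separated log schemes of finite type. If $2g-2+n\le0$, restrict throughout to maps whose projection to $B$ is nonconstant. Put
$$Z=V\times_BW,\qquad Q=\mathsf M(V)\times_{\mathsf M(B)}\mathsf M(W),\qquad h:\mathsf M(Z)\to Q .$$
Here $h$ is given by projection and stabilization. Moduli stacks and fibre products carry the derived structures of §§2 and 4. Their classical truncations are the usual moduli stacks and fs fibre products. A derived log Deligne–Mumford (DM) stack has a natural virtual class when it is *log quasi-smooth* (§§2–3).

When $V,W,B$ are log smooth, call $a,b$ *log transverse* if $T_V\oplus T_W\to T_B$ is surjective at every point of $Z$. This holds for every $b$ if $a$ is log smooth.

**Theorem A.**

1. For arbitrary $a,b$, the map $h$ is proper and surjective, and
$$\mathcal O_Q\xrightarrow{\ \sim\ }Rh_*\mathcal O_{\mathsf M(Z)} .$$
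This remains true after any base change of derived log stacks.
2. Suppose $V,W,B$ are log smooth and $a,b$ are log transverse. Then $Z$ is the ordinary fs fibre product and is log smooth, $Q$ is log quasi-smooth, and
$$h_*[\mathsf M(Z)]^{\rm vir}=[Q]^{\rm vir},\qquad h_*\mathcal O^{\rm vir}_{\mathsf M(Z)}=\mathcal O_Q^{\rm vir}.$$
3. Suppose $V,W,B$ are log smooth and $g\geq1$. If $Q$ is log quasi-smooth, then $a,b$ are log transverse.

For $B$ a point, part (2) recovers the theorems of [H] and [CHL]. Part (1) is a strengthening even then: it is an isomorphism of complexes, and it allows singular targets.

The second theorem separates the contributions of $V$ and $W$. Assume that $V,W,B$ are log smooth and projective and that $a,b$ are log transverse. Choose proper, open and closed substacks $M_X\subset \mathsf M(X)$ for $X=V,W,B$, with $M_V$ and $M_W$ mapping to $M_B$. For instance, fix curve classes and contact orders [ACMW]. Set $M_Z=h^{-1}(M_V\times_{M_B}M_W)$.

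Say that $V$ *satisfies* (H) if
$$H^1\big(C,f^*\operatorname{coker}(T_V\to a^*T_B)\big)=0\quad\text{for every }(C,f)\text{ in }M_V. \tag{H}$$
This holds in every genus if $a$ is log smooth. It also holds for every $a$ if $H^1(C,f^*T_B)=0$ on $M_B$, for example in genus zero with $B$ convex.

**Theorem B.** There is a map $\widetilde M_B\to M_B$, given by subdivisions and a root construction, with the following properties. Put $\widetilde M_X=M_X\times_{M_B}\widetilde M_B$, with projection $p_X$ to $\widetilde M_B$, and let $\tilde h$ be the base change of $h$. The virtual class and structure sheaf of $\widetilde M_X$ push forward to those of $M_X$. Moreover:

1. For all quasi-coherent complexes $E$ on $\widetilde M_V$ and $F$ on $\widetilde M_W$,
$$Rp_{Z*}(E\otimes F)\simeq Rp_{V*}E\otimes Rp_{W*}F .$$
2. If $V$ satisfies (H), there is a bivariant class $p_V^!$, whose construction does not involve $W$, such that
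$$\tilde h_*[\widetilde M_Z]^{\rm vir}=p_V^![\widetilde M_W]^{\rm vir}.$$
Let $\gamma,\delta$ be polynomials in Chern classes on $M_V,M_W$. Then the operational class $\Omega_V(\gamma)=p_{V*}(\gamma\cdot p_V^!)\in A^*(\widetilde M_B)$ satisfies
$$p_{Z*}\big(\gamma\delta\cap[\widetilde M_Z]^{\rm vir}\big)=\Omega_V(\gamma)\cap p_{W*}\big(\delta\cap[\widetilde M_W]^{\rm vir}\big).$$
3. If both $V$ and $W$ satisfy (H), then so does $Z$, and $\Omega_Z(\gamma\delta)=\Omega_V(\gamma)\,\Omega_W(\delta)$. In particular,
$$\int_{[M_Z]^{\rm vir}}\gamma\delta=\int_{[\widetilde M_B]^{\rm vir}}\Omega_V(\gamma)\,\Omega_W(\delta).$$

If $V,W,B$ have trivial log structures, one may take $\widetilde M_B=M_B$.

Pullbacks are suppressed and tensor products are derived. Section 8 gives applications and shows that (H) cannot be dropped from (2). Orbifold targets and negative contact orders are not treated.

### 1.3 Sources of the method

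The stack $\mathfrak D$ in §5 is a relative version of Behrend's [B]. The use of Olsson's stacks follows [H], the use of rational singularities follows [CHL], and the use of semistable reduction follows [R]. Pushing a virtual pullback forward to an operational class goes back to Manolache and Qu [M2, Qu]. Other treatments of derived log geometry are [SSV, Zh, JL], and log virtual pullbacks are developed in [HHS].

## 2. Derived log stacks

Derived stacks are Artin and locally almost of finite presentation. As in [O1], diagonals need not be separated.

Let $\mathcal L^i$ be the stack of chains $M_0\to\dots\to M_i$ of fs log structures. Write $\mathcal L=\mathcal L^0$, and let $s,t:\mathcal L^1\to\mathcal L$ be source and target. A *saturated* morphism means an integral and saturated one. We use the following facts ([O1, O2, T]; see [H, §1] for the fs setting).

- The $\mathcal L^i$ are algebraic and locally of finite type. The map $t$ is étale, and the isomorphisms form an open substack $\mathcal L\subset\mathcal L^1$.
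- $\mathcal L$ has an étale cover by quotients of affine toric varieties by their tori.
- The saturated morphisms form an open substack $\mathcal L^1_{\rm sat}$, on which $s$ is flat of relative dimension zero.

Since $t$ is étale, the identity $\mathcal L^i=\mathcal L^1\times_{\mathcal L}\dots\times_{\mathcal L}\mathcal L^1$ also holds in derived stacks. Thus, for a derived stack $S$, the simplicial space $\operatorname{Map}(S,\mathcal L^\bullet)$ is a complete Segal space. We take it as the $\infty$-category of log structures on $S$.

A *derived log stack* $X$ is a derived stack $\underline X$ with a log structure $M_X:\underline X\to\mathcal L$. A morphism $X\to Y$ is a map $f$ of underlying stacks together with an arrow $f^*M_Y\to M_X$. It is *strict* if this arrow is invertible.

Put $\mathcal LY=\underline Y\times_{\mathcal L,s}\mathcal L^1$, with the log structure given by $t$. Then
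$$\operatorname{Map}(X,Y)=\operatorname{Map}_{/\mathcal L}(\underline X,\mathcal LY).\tag{2.1}$$
So every morphism factors as a strict map $X\to\mathcal LY$ followed by the projection $\mathcal LY\to Y$. The identity of $Y$ gives an open substack $\underline Y\subset\mathcal LY$.

Call $X\to Y$ *log smooth*, *log étale* or *log quasi-smooth* if $\underline X\to\mathcal LY$ is smooth, étale or quasi-smooth. Quasi-smooth means that the cotangent complex is perfect of Tor-amplitude $\ge-1$. Set $\mathbb L_{X/Y}=L_{\underline X/\mathcal LY}$. When $Y$ is omitted it is $\operatorname{Spec}\mathbb C$, and then $\mathcal LY=\mathcal L$.

If $Y$ is log smooth, then $\underline Y$ and $\mathcal LY$ are smooth over $\mathcal L$, hence classical. By [O1, Theorem 4.6], our notions of log smooth and log étale therefore agree with Kato's for morphisms to such a $Y$.

A log smooth $Y$ has toric singularities. The open locus $Y^\circ$ where its log structure is trivial is dense, and $M_Y$ is the sheaf of functions invertible on $Y^\circ$. Consequently:

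> **(U)** If $Y'$ and $Y$ are log smooth, a map $\underline Y'\to\underline Y$ taking $Y'^\circ$ to $Y^\circ$ has a unique log enhancement.

**Lemma 2.1.** Derived log stacks have fibre products, whose truncations are the fs fibre products. The map
$$\underline{X\times_YX'}\to\underline X\times_{\underline Y}\underline X'$$
is finite. It is an equivalence if $X\to Y$ is saturated, in particular if it is strict.

*Proof.* By the definition of morphisms, a strict map can be pulled back along any map, by taking the derived fibre product of underlying stacks. In particular $\mathcal LY=Y\times_{\mathcal L}\mathcal L^1$.

Let $\mathcal V$ be the classical fs fibre product $\mathcal L^1\times^{\rm fs}_{s,\mathcal L,s}\mathcal L^1$. The stacks $\mathcal L,\mathcal L^1,\mathcal V$ are log étale over $\mathbb C$. By (2.1), maps into them depend only on the truncation of the source. Hence $\mathcal V$ is also the fibre product among derived log stacks. Now
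$$X\times_{\mathcal LY}(Y\times_{\mathcal L}\mathcal V)\times_{\mathcal LY}X'$$
involves only pullbacks of strict maps, and has the universal property of $X\times_YX'$. Testing on classical log schemes identifies its truncation.

The comparison map is a base change of the map from $\mathcal V$ to the derived fibre product of underlying stacks $\mathcal L^1\times_{s,\mathcal L,s}\mathcal L^1$. That map is finite. Over $\mathcal L^1_{\rm sat}$ it is an equivalence, because there $s$ is flat and the pushout of log structures is already fs. ∎

**Lemma 2.2.** The complexes $\mathbb L_{X/Y}$ have transitivity triangles and commute with base change. Log smooth, log étale and log quasi-smooth maps are stable under composition and base change. The projection $\mathcal LY\to Y$ is log étale.

*Proof.* The last claim holds by definition. The map $\mathcal LX\to\mathcal LY$ factors through $\mathcal L\mathcal LY$. The first factor is a base change of $\underline X\to\mathcal LY$. The second is a base change of composition $\mathcal L^2\to\mathcal L^1$, which is étale because both stacks are étale over $\mathcal L$ via the last term.

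So $L_{\mathcal LX/\mathcal LY}$ is the pullback of $\mathbb L_{X/Y}$. By (2.1), $\mathcal L(-)$ preserves fibre products. The claims follow from their ordinary versions by restricting to $\underline X\subset\mathcal LX$. ∎

## 3. Virtual classes and modifications

Chow groups are those of classical truncations [Kr], and identities of classes are understood on each quasi-compact open substack. All our stacks have affine stabilizers.

A quasi-smooth morphism $u$ of DM type induces a perfect obstruction theory on truncations [STV], and hence a virtual pullback $u^!$. This is defined after any base change. It commutes with flat pullback, proper pushforward of DM type, Gysin maps and Chern classes, and it satisfies $(u'u)^!=u^!u'^!$. The last identity also holds when $u'$ is smooth but not of DM type, with $u'^!$ the flat pullback. See [M1, §4], [BS, Appendix B] and [Kh, §3].

For proper morphisms of DM type, derived pushforward satisfies derived base change and the projection formula [DG, §1.4].

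Let $X$ be a log quasi-smooth derived log DM stack. Define $[X]^{\rm vir}$ as the virtual pullback of $[\mathcal L]$ along $\underline X\to\mathcal L$, and put $\mathcal O_X^{\rm vir}=\sum(-1)^i[\pi_i\mathcal O_X]$.

Suppose $u:X\to Y$ is strict and $Y$ is log smooth. Since $\mathbb L_Y$ has Tor-amplitude in $[0,1]$, a DM stack $X$ is log quasi-smooth if and only if $u$ is quasi-smooth. In that case functoriality gives
$$[X]^{\rm vir}=u^![Y].\tag{3.1}$$

**Definition.** A *modification* is a proper morphism $Y'\to Y$ of DM type between log smooth stacks that restricts to an isomorphism $Y'^\circ\to Y^\circ$. It need not be log étale. A *virtual modification* is any base change of a modification in derived log stacks.

**Proposition 3.1.** A virtual modification $\nu:T'\to T$ is proper and surjective, and $\mathcal O_T\simeq R\nu_*\mathcal O_{T'}$. If $T$ is DM, then $T$ is log quasi-smooth if and only if $T'$ is. In that case
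$$\nu_*[T']^{\rm vir}=[T]^{\rm vir},\qquad \nu_*\mathcal O^{\rm vir}_{T'}=\mathcal O^{\rm vir}_T.$$

*Proof.* Let $\nu$ be the base change of a modification $\mu:Y'\to Y$. The stacks $\mathcal LY$ and $Y'\times_Y\mathcal LY$ are log étale over $Y$ and $Y'$, hence log smooth. Their trivial loci are again $Y^\circ$ and $Y'^\circ$. The map between them is proper and of DM type by Lemma 2.1, so it is a modification.

Replacing $\mu$ by this map, we may assume that $u:T\to Y$ is strict. Then $u':T'\to Y'$ is strict, and the square of underlying derived stacks is cartesian.

The map $\mu$ is proper and birational, hence surjective. So $\nu$ is proper and surjective.

Smooth locally, $Y$ is a scheme with rational singularities. The coarse space of $Y'$ is then locally a finite quotient of a toric singularity, so it too has rational singularities. It is proper and birational over $Y$, and pushforward to the coarse space is exact. Thus $R\mu_*\mathcal O_{Y'}=\mathcal O_Y$, and base change gives $R\nu_*\mathcal O_{T'}=\mathcal O_T$.

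We have $L_{u'}=\nu^*L_u$. Tor-amplitude of an almost perfect complex can be checked at geometric points, and $\nu$ is surjective. So $u$ is quasi-smooth if and only if $u'$ is.

In that case (3.1) gives
$$\nu_*[T']^{\rm vir}=\nu_*u^![Y']=u^!\mu_*[Y']=u^![Y]=[T]^{\rm vir}.$$
This is the proper case of Costello's formula [HW]. The $K$-theoretic identity follows from $R\nu_*\mathcal O_{T'}=\mathcal O_T$ by taking alternating sums of cohomology sheaves. ∎

## 4. Derived stable log maps

Let $\mathfrak M$ be the log smooth stack of prestable curves of type $(g,n)$. A map $S\to\mathfrak M$ gives a curve $\pi:C_S\to S$ by pullback. The universal curve is saturated over $\mathfrak M$, so this pullback is the ordinary one on underlying stacks. Write $\pi_+=R\pi_*(-\otimes\omega_\pi[1])$ for the left adjoint of $\pi^*$.

Let $X$ be a derived log scheme whose truncation is separated and of finite type. For any derived log stack $C$, put $X_C=C\times_{\mathcal L}\mathcal LX$. This is strict over $C$, its relative cotangent complex is pulled back from $\mathbb L_X$, and its sections are the log maps $C\to X$. We note:

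> **(E)** For any log map $C'\to C$, the natural map $C'\times_CX_C\to X_{C'}$ is strict and étale.

Indeed, $X_C\to C\times\mathcal LX\to C\times X$ is log étale, because the first map is a base change of the diagonal of the log étale stack $\mathcal L$. So the map in (E) is a strict map between log étale objects over $C'\times X$.

Call a log map $C_S\to X$ *stable* if its underlying classical map is stable.

**Proposition 4.1.** The functor of stable log maps to $X$ is represented by a derived log DM stack $\mathsf M(X)$. Its truncation is the usual moduli stack, and
$$\mathbb L_{\mathsf M(X)/\mathfrak M}=\pi_+f^*\mathbb L_X .$$
If $X$ is log smooth, then $\mathsf M(X)$ is log quasi-smooth and $[\mathsf M(X)]^{\rm vir}$ is the usual virtual class.

*Proof.* On classical log schemes the functor is represented by a log DM stack $N$, locally of finite type [GS, Wi].

For $S\to\mathfrak M$, let $R_S\to\underline S$ be the stable locus in the Weil restriction of $X_{C_S}$ along $\underline C_S\to\underline S$. As a Weil restriction it is nilcomplete and infinitesimally cartesian, with relative cotangent complex $\pi_+f^*\mathbb L_X$. Put $R=R_{\mathcal L\mathfrak M}$. Our functor is $S\mapsto\operatorname{Map}_{/\mathcal L}(\underline S,R)$, and $R_S=\underline S\times_{\mathcal L\mathfrak M}R$.

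The truncation of $R$ is Olsson's stack of log structures over $N$, which is algebraic. A nilcomplete, infinitesimally cartesian derived stack with a cotangent complex and algebraic truncation is algebraic [TV, Appendix C]. So $R$ is algebraic. Let $\mathsf M(X)\subset R$ be the open substack with truncation $\underline N$.

The tautological family defines a map $\epsilon:\mathcal L\mathsf M(X)\to R$. By (2.1), we must show that $\epsilon$ is an equivalence. It is one on truncations, so it suffices to show that it is étale.

By (E), the map $\underline S'\times_{\underline S}R_S\to R_{S'}$ is étale for every log map $S'\to S$. Take $S=\mathcal L\mathfrak M$ and $S'=\mathcal LS$, so that the source is $\mathcal LR$. Then $\epsilon$ is the restriction of the composite $\mathcal LR\to R_{S'}\to R$. The second arrow is a base change of the étale map $\mathcal L\mathcal L\mathfrak M\to\mathcal L\mathfrak M$. This proves representability.

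For $X$ log smooth, the induced obstruction theory over $\mathcal L\mathfrak M$ is $(R\pi_*f^*T_X)^\vee$, with structure map adjoint to the differential of the universal map. This is the obstruction theory of [GS, §5]. Now apply (3.1). ∎

## 5. Contractions

A *contraction* is a map $q:C\to C'$ of families of prestable curves of type $(g,n)$ that preserves the markings and satisfies $Rq_*\mathcal O_C=\mathcal O_{C'}$. The last condition is open and can be checked on geometric fibres. On a fibre, $q$ collapses trees of rational curves, each with at most two special points (attaching nodes or markings).

Let $\mathfrak K$ be the algebraic stack of contractions, with source and target maps $\sigma,\tau:\mathfrak K\to\mathfrak M$. Give it the log structure pulled back along $\sigma$.

**Lemma 5.1.** The map $\sigma$ is strict and étale. The map $\tau$ and the universal contraction have unique log enhancements, and $\tau$ is log smooth and saturated.

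*Proof.* Given a contraction $q$, choose étale locally $k$ further markings, lying where $q$ is an isomorphism, that make $C'$ stable. Then $q$ is the stabilization of $C$ with respect to all $n+k$ markings. Markings lift along nilpotent thickenings, and stabilization exists uniquely and commutes with base change. So $q$ extends uniquely to any infinitesimal deformation of $C$, and $\sigma$ is étale. The log enhancements now come from (U).

Add $l$ more markings on the contracted trees to make $C$ stable. This shows that the maps $\overline M_{g,n+k+l}\to\mathfrak K$, recording the contraction obtained by forgetting the last $l$ markings, cover $\mathfrak K$. They are strict and smooth, since their composites with $\sigma$ are. Their composites with $\tau$ are
$$\overline M_{g,n+k+l}\to\overline M_{g,n+k}\to\mathfrak M.$$
The first map is a composite of universal log curves, and the second is strict and smooth. Both are log smooth and saturated. ∎

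**Lemma 5.2.** Let $S\to\mathfrak K$ be a derived log scheme, with contraction $q:C\to C'$. Then
$$q^*:\operatorname{Map}(C',X)\to\operatorname{Map}(C,X)$$
is an equivalence onto the components consisting of maps that are constant on the geometric fibres of $q$.

*Proof.* First let $S$ be classical. Since $q$ is proper and $q_*\mathcal O_C=\mathcal O_{C'}$, the underlying map of schemes descends uniquely. By adjunction it suffices to show that $M_{C'}=q_*M_C$; compare [AMW, Appendix B].

Let $E=q^{-1}(y)$ be a contracted tree. A section of $\overline M_C$ along $E$ is an $\overline M_S$-valued piecewise linear function on the dual tree of $E$, including its attaching edges and its marking. If the section lifts to $M_C$, its associated line bundle is trivial on $E$. The outgoing slopes at each vertex of $E$ then sum to zero.

Working inward from the leaves, the function has constant slope along the path joining the two special points of $E$, and slope zero elsewhere. If there is only one special point, the function is constant. When $y$ is a node, its length is the sum of the lengths along that path. So in every case the function is the pullback of a unique element of $\overline M_{C',y}$. Together with $q_*\mathcal O_C^*=\mathcal O_{C'}^*$, this proves $M_{C'}=q_*M_C$.

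For derived $S$, factor $q^*$ through the stacks of sections over $\underline S$:
$$\operatorname{Sec}(X_{C'}/C')\to\operatorname{Sec}(C\times_{C'}X_{C'}/C)\to\operatorname{Sec}(X_C/C).$$
The second arrow induces an equivalence of cotangent complexes by (E). So does the first, because $Rq_*\mathcal O_C=\mathcal O_{C'}$ gives $\pi_+q^*=\pi'_+$. Induction along the Postnikov tower of $S$ shows that $q^*$ is the base change of the corresponding map for the truncation of $S$. This reduces us to the classical case. ∎

We can now define $\mathsf M(V)\to\mathsf M(B)$. Given a stable map $f_1:C_1\to V$, stabilize the underlying classical map to $B$ [BM]. The resulting contraction $r_1:C_1\to C_0$ extends uniquely over the derived log base, by Lemma 5.1. By Lemma 5.2, $af_1$ descends uniquely to $f_0:C_0\to B$. Thus $\mathsf M(V)$ also classifies the data
$$\big(r_1:C_1\to C_0,\ \ f_1,\ \ f_0,\ \ af_1\simeq f_0r_1\big),\qquad f_1,f_0\text{ stable}.\tag{5.1}$$

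Let $\mathfrak P=\mathfrak K\times_{\tau,\mathfrak M,\tau}\mathfrak K$. By Lemmas 2.1, 2.2 and 5.1, it is log smooth, and its underlying stack classifies pairs of contractions $C_1\to C_0\leftarrow C_2$.

Let $\mathfrak D$ classify commutative squares of contractions
$$\begin{array}{ccc}C&\xrightarrow{q_2}&C_2\\ {\scriptstyle q_1}\downarrow&&\downarrow\\ C_1&\longrightarrow&C_0\end{array}\tag{5.2}$$
in which no unstable component of $C$ is contracted by both $q_1$ and $q_2$. An unstable component is a smooth rational component with fewer than three special points.

If $\mathfrak K_2$ is the stack of composable pairs of contractions, then $\mathfrak D$ is open in $\mathfrak K_2\times_{\mathfrak K}\mathfrak K_2$. So the map $\mathfrak D\to\mathfrak M$ recording $C$ is étale. Give $\mathfrak D$ the pulled back log structure. By (U), forgetting $C$ is a log map $\mathfrak D\to\mathfrak P$, and (5.2) commutes as a diagram of log curves.

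**Proposition 5.3.** The map $\mathfrak D\to\mathfrak P$ is a modification.

*Proof.* Both stacks are log smooth, and both trivial loci are the stack of smooth curves. It remains to prove that the map is proper and of DM type. Work locally on $\mathfrak P$, so that $C_1$ and $C_2$ are projective.

Then $\mathfrak D$ is a locus in the stack of stable maps of a fixed degree to $C_1\times_{C_0}C_2$, which is proper and DM over the base. Compatibility with markings is a closed condition. The condition that both projections be contractions is open. We show that it is also stable under specialization.

Let $q:C\to C'$ be a map of prestable curves of genus $g$ over a discrete valuation ring, whose generic fibre is a contraction. Consider $\mathcal O_{C'}\to q_*\mathcal O_C$. It is an isomorphism on the generic fibre. It is also one at the generic points of the special fibre, because $C'$ is normal there and $q_*\mathcal O_C$ is a finite algebra that is flat over the base.

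So it is an isomorphism away from finitely many closed points. Since $C'$ is Cohen–Macaulay of dimension two and $q_*\mathcal O_C$ is flat over the base, it is an isomorphism everywhere.

Thus the map $q_s$ on geometric special fibres has connected fibres and is an isomorphism over a dense open set. Nodal curves are seminormal, so $q_{s*}\mathcal O=\mathcal O$. Equality of the genera then forces $R^1q_{s*}\mathcal O=0$. ∎

## 6. Proof of Theorem A

The descriptions (5.1) for $V$ and $W$ give a map $Q\to\mathfrak P$.

**Proposition 6.1.** There is an equivalence $\mathsf M(Z)\simeq Q\times_{\mathfrak P}\mathfrak D$ under which $h$ is the projection. Hence $h$ is a virtual modification.

*Proof.* A point of $Q\times_{\mathfrak P}\mathfrak D$ over a derived log scheme $S$ is a square (5.2) together with a point $(f_1,f_0,f_2)$ of
$$\operatorname{Map}(C_1,V)\times_{\operatorname{Map}(C_1,B)}\operatorname{Map}(C_0,B)\times_{\operatorname{Map}(C_2,B)}\operatorname{Map}(C_2,W)$$
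in which all three maps are stable. Pull everything back to $C$. By Lemma 5.2, this identifies the space of such triples with a union of components of
$$\operatorname{Map}(C,V)\times_{\operatorname{Map}(C,B)}\operatorname{Map}(C,W)=\operatorname{Map}(C,Z).$$
These components consist of the $f$ for which $C_1,C_2,C_0$ are the stabilizations of the projections of $f$ to $V,W,B$.

For any square of stabilizations of a map $f$, an unstable component of $C$ is contracted by $q_1$ exactly when it maps to a point of $V$, and likewise for $q_2$ and $W$. The map $\underline Z\to\underline V\times\underline W$ is finite. So the square lies in $\mathfrak D$ exactly when $f$ is stable. In particular, we obtain a map $Q\times_{\mathfrak P}\mathfrak D\to\mathsf M(Z)$.

Conversely, a stable $f$ determines its square of stabilizations uniquely over the underlying classical scheme of $S$, and this square lies in $\mathfrak D$. It extends uniquely over $S$ because $\mathfrak D\to\mathfrak M$ is strict and étale. So our map has contractible fibres and is an equivalence. The last assertion follows from Proposition 5.3. ∎

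*Proof of Theorem A.* Part (1) follows from Propositions 6.1 and 3.1.

Now let $V,W,B$ be log smooth. By Lemma 2.2, $\mathbb L_Z$ is dual to $[T_V\oplus T_W\to T_B]$, placed in degrees $0$ and $1$. So $a,b$ are log transverse exactly when $Z$ is log smooth, and then $Z$ is classical. In that case $\mathsf M(Z)$ is log quasi-smooth by Proposition 4.1, and Proposition 3.1 gives (2).

For (3), Proposition 3.1 shows that $\mathsf M(Z)$ is log quasi-smooth, so $\pi_+f^*\mathbb L_Z$ has Tor-amplitude $\ge-1$. Give a closed point $z\in Z$ its induced log structure, and take the constant map to $z$ from a smooth pointed curve $C$ over it. At this stable map we obtain
$$0=H^{-2}(\pi_+f^*\mathbb L_Z)=H^{-1}(\mathbb L_Z|_z)\otimes H^1(C,\mathcal O_C)^\vee .$$
Since $g\geq1$, we get $H^{-1}(\mathbb L_Z|_z)=0$. This is transversality at $z$. ∎

**Comparison with [H].** When $B$ is a point, $Q$ maps to the open substack $Q'\subset\mathfrak P$ where $C_0$ is stable. The map $Q\to Q'$ is a base change of $\mathsf M(V)\times\mathsf M(W)\to\mathfrak M\times\mathfrak M$. By (3.1), $[Q]^{\rm vir}$ is the class of the log normal cone of $Q\to Q'$ in the product obstruction theory. This is the right side of Herr's formula, as computed in the proof of his main theorem.

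## 7. Proof of Theorem B

**Lemma 7.1.** Let $M_i\to M$ be finitely many maps of quasi-compact derived log DM stacks. There is a log étale virtual modification $\widetilde M\to M$, with locally free log structure, such that each $M_i\times_M\widetilde M\to\widetilde M$ is saturated.

*Proof.* The truncation of $M$ has a strict map to a quasi-compact Artin fan, and some subdivision of this fan has a strict map to $[\mathbb A^m/\mathbb G_m^m]$ [ACMW, §§3–4]. Artin fans are étale over $\mathcal L$, so the first map extends to $M$. After pulling back the subdivision, we may assume that $M$ is strict over $[\mathbb A^m/\mathbb G_m^m]$.

The characteristic monoids at the points of the $M_i$ give finitely many maps of cones $\phi:\kappa\to\mathbb R^m_{\ge0}$. Choose a smooth subdivision $\Sigma$ of $\mathbb R^m_{\ge0}$ in which the image of every face of every $\kappa$ is a union of cones.

The induced subdivision of $\kappa$ has cones $\xi=\kappa'\cap\phi^{-1}(\lambda)$, where $\kappa'$ is a face of $\kappa$ and $\lambda\in\Sigma$. The image $\phi(\xi)=\phi(\kappa')\cap\lambda$ is a convex union of faces of $\lambda$, hence a face.

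Write $N_\xi$ for the lattice of $\xi$. Choose $r>0$ with $rN_{\phi(\xi)}\subset\phi(N_\xi)$ for all $\xi$, and replace $\mathbb Z^m$ by $r\mathbb Z^m$. Let $\widetilde M$ be the pullback of the resulting modification of $[\mathbb A^m/\mathbb G_m^m]$.

After this base change, every cone maps onto a smooth cone, surjectively on lattices. Such toric morphisms are flat with reduced fibres [AK, §§4–5], hence saturated [T, Theorem II.4.2]. ∎

**Lemma 7.2.** Let $p:X\to Y$ be a saturated, log quasi-smooth map of quasi-compact derived log DM stacks. There is a bivariant class $p^!$ for the underlying classical map such that
$$p^![T]^{\rm vir}=[X\times_YT]^{\rm vir}$$
for every log quasi-smooth DM stack $T$ and every log map $T\to Y$.

*Proof.* Factor $p$ as
$$X\xrightarrow{u}Y\times_{\mathcal L}\mathcal L^1_{\rm sat}\xrightarrow{v}Y.$$
Here $u$ is strict and quasi-smooth, and the underlying map of $v$ is flat of relative dimension zero. Define $p^!=u^!v^*$.

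Let $w:T\to\mathcal L^1$ be the strict map classifying $M_Y|_T\to M_T$. Put $\mathcal V'=\mathcal L^1_{\rm sat}\times_{\mathcal L}\mathcal L^1$. This stack is log étale over $\mathbb C$ and flat over its second factor. There are strict quasi-smooth maps
$$X\times_YT\to\mathcal V'\times_{\mathcal L^1}T\to\mathcal V',$$
which are base changes of $u$ and $w$. Applying (3.1) twice gives
$$p^![T]^{\rm vir}=u^!v^*w^![\mathcal L^1]=u^!w^![\mathcal V']=[X\times_YT]^{\rm vir}.\qquad∎$$

**Lemma 7.3.** Condition (H) holds if and only if $M_V\to M_B$ is log quasi-smooth.

*Proof.* The map factors through $\mathfrak K\times_{\tau,\mathfrak M}M_B$, which is log smooth over $M_B$. So it suffices to consider the map from $M_V$ to this stack.

In the notation of (5.1), the two tangent complexes relative to $\mathfrak K$ have fibres $R\Gamma(C_1,f_1^*T_V)$ and
$$R\Gamma(C_0,f_0^*T_B)=R\Gamma(C_1,f_1^*a^*T_B).$$
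The map between them is induced by $da$. Log quasi-smoothness therefore means that $da$ is surjective on $H^1$. Since $H^1$ is right exact on a curve, this is (H). ∎

*Proof of Theorem B.* Apply Lemma 7.1 to $M_V,M_W,M_Z\to M_B$. Each $\widetilde M_X\to M_X$ is a virtual modification, so Proposition 3.1 gives the pushforward statements.

Put $\widetilde Q=\widetilde M_V\times_{\widetilde M_B}\widetilde M_W$. Since $p_V$ is saturated, its underlying stack is the ordinary derived fibre product. The map $\tilde h:\widetilde M_Z\to\widetilde Q$ is a virtual modification by Proposition 6.1.

(1) By Proposition 3.1 and the projection formula, $R\tilde h_*(E\otimes F)=E\boxtimes F$. Base change and the projection formula identify the pushforward of $E\boxtimes F$ to $\widetilde M_B$ with $Rp_{V*}E\otimes Rp_{W*}F$.

(2) Lemmas 7.3 and 7.2 define $p_V^!$. With Proposition 3.1 they give
$$\tilde h_*[\widetilde M_Z]^{\rm vir}=[\widetilde Q]^{\rm vir}=p_V^![\widetilde M_W]^{\rm vir}.$$
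Cap with $\gamma\delta$ and push forward to $\widetilde M_B$. The second formula follows because $p_V^!$ commutes with $\delta$ and with $p_{W*}$.

(3) The map $M_V\times_{M_B}M_W\to M_B$ is log quasi-smooth. So is $h$, being a base change of a map between log smooth stacks. By Lemma 7.3, $Z$ satisfies (H).

We claim that $\tilde h_*p_Z^!=p_V^!p_W^!$. By finite covers and resolution of singularities, rational Chow groups are generated by proper pushforwards of classes of smooth varieties. So it suffices to evaluate both sides on $[T]$, for a smooth variety $T$ mapping to $\widetilde M_B$.

Give $T$ the pulled back log structure. It is locally free, so $T\to\mathcal L$ lands in the smooth locus of $\mathcal L$. Hence $T$ is log quasi-smooth and $[T]^{\rm vir}=[T]$. Lemma 7.2 and Proposition 3.1 give
$$\tilde h_*p_Z^![T]=\tilde h_*[\widetilde M_Z\times_{\widetilde M_B}T]^{\rm vir}=[\widetilde Q\times_{\widetilde M_B}T]^{\rm vir}=p_V^!p_W^![T].$$
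This proves the claim. Capping with $\gamma\delta$ and pushing forward gives $\Omega_Z(\gamma\delta)=\Omega_V(\gamma)\Omega_W(\delta)$. The integral formula follows from $p_Z^![\widetilde M_B]^{\rm vir}=[\widetilde M_Z]^{\rm vir}$.

Finally, if the targets have trivial log structures, each $M_X$ is strict over $\mathfrak M$. Its log structure is then locally free, and $M_X\to M_B$ is saturated by Lemma 5.1. So no modification is needed. ∎

Parts (1) and (2) use only that $p_V$ is saturated. Thus one modification, chosen in terms of $V$, serves for every $W$ in those parts.

## 8. Applications and limits

**8.1 Normal crossings pairs.** Let $X$ be smooth and projective, and let $D+E$ be a reduced simple normal crossings divisor. Then
$$(X,D+E)=(X,D)\times_X(X,E),$$
and $T_X(-\log D)\oplus T_X(-\log E)\to T_X$ is surjective. Theorem A applies. Theorem B(1) expresses the $K$-theoretic log invariants of $(X,D+E)$, with insertions from $X$, as Euler characteristics of a tensor product of two complexes. One comes from $(X,D)$ and the other from $(X,E)$. This holds in all genera and without convexity.

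**8.2 The Schoen threefold.** Let $R_1,R_2\to\mathbb P^1$ be rational elliptic surfaces whose singular fibres lie over disjoint sets, with trivial log structures. Neither map is smooth, but they are transverse. Their fibre product $Z$ is the Schoen Calabi–Yau threefold, whose invariants are studied by other methods in [HSS, OP].

Write $F$ for the fibre class of $R_i$. For $\beta\cdot F=1$, let $n_\beta$ be the genus zero invariant of $R_i$ in class $\beta$. For $\beta\cdot F=2$, define the sum over ordered pairs
$$S(\beta)=\sum_{\substack{\beta'+\beta''=\beta\\ \beta'\cdot F=\beta''\cdot F=1}}(\beta'\cdot\beta'')\,n_{\beta'}n_{\beta''}.$$

**Corollary.** Suppose $\beta_1\cdot F=\beta_2\cdot F=2$. The sum of the genus zero invariants of $Z$ over the classes projecting to $(\beta_1,\beta_2)$ equals
$$\tfrac18\,S(\beta_1)\,S(\beta_2).$$

*Proof.* The stack $M_B=\overline M_{0,0}(\mathbb P^1,2)$ is unobstructed, so (H) holds. By Theorem B the sum is $\int_{M_B}\Omega_1\Omega_2$, where $\Omega_i$ is the pushforward of the one-dimensional class $[\overline M_{0,0}(R_i,\beta_i)]^{\rm vir}$.

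The branch divisor identifies the coarse space of $M_B$ with $\mathbb P^2$. So $A^1(M_B)$ is spanned by the boundary divisor $\Delta=[\mathbb P^1/(\mathbb Z/2)]$. Its normal bundle pulls back to $T_{\mathbb P^1}^{\otimes2}$, which gives $\Delta^2=2$. Hence
$$\int\Omega_1\Omega_2=\tfrac12(\Omega_1\cdot\Delta)(\Omega_2\cdot\Delta).$$

The smoothing parameter of the node of $C_0$ pulls back to the product of the smoothing parameters of the nodes separating the two components of degree one over $\mathbb P^1$. So $\Delta$ pulls back to the sum of the boundary divisors with $\beta'\cdot F=\beta''\cdot F=1$. The splitting and divisor axioms give $\Omega_i\cdot\Delta=\frac12S(\beta_i)$. ∎

As a check, let each $\beta_i$ be twice a section. Then $S(\beta_i)=-1$, and the formula gives the Aspinwall–Morrison double cover contribution $1/8$.

**8.3 Condition (H) cannot be dropped.** Let $B=W$ be a smooth projective curve and $V$ a point of it, with trivial log structures. Take degree zero and $g\ge2$. The maps are transverse and $Z=V$.

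The class $[M_Z]^{\rm vir}=[\overline M_{g,n}]$ has nonzero pushforward to $M_B$, and its dimension exceeds the virtual dimension of $M_B$ by $g-1$. A class $\Omega_V(1)$ as in Theorem B(2) would need a nonzero component of negative degree. Such operational classes vanish, as one sees by evaluating them on varieties. So the factorization through operational classes fails here, although Theorems A and B(1) still hold.
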